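\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{fact}{Fact}
\newtheorem{problem}{Problem}
\newtheorem{question}{Question}

\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\coNP}{\mathsf{coNP}}
\newcommand{\ZPP}{\mathsf{ZPP}}
\newcommand{\poly}{\mathsf{poly}}
\newcommand{\MOVE}{\textnormal{\textsc{SylverMove}}}
\newcommand{\LOST}{\textnormal{\textsc{SylverLost}}}
\newcommand{\STRAT}{\textnormal{\textsc{SylverStrategy}}}
\newcommand{\TDM}{\textnormal{\textsc{3DMatching}}}
\DeclareMathOperator{\val}{val}

\title{The Computational Hardness\\ of Sylver Coinage}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Our main theorem states that optimal play in Conway's game Sylver Coinage is $\NP$-hard under zero-error randomized Turing reductions. In this game, two players take turns naming positive integers that are not nonnegative integer combinations of earlier ones, and whoever names $1$ loses. The input is the set of numbers named so far, written in binary. We also prove that deciding the winner is $\NP$-hard under nonuniform many-one reductions, and that it is not in $\PP$ unless $\NP=\coNP$. Unless the polynomial hierarchy collapses, neither wins nor losses have short certificates, and no polynomial-time algorithm finds a winning move even when one is promised to exist. The proofs rest on two steps. First, we show that a random prime in the position makes all small moves lose. Then, we encode $3$-dimensional matching in a way that survives any one large move. Together these give lost positions with a hard membership problem, although we cannot write one down.
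\end{abstract}

\section{Introduction}

Sylver Coinage was invented by Conway and has been studied since the 1970s (\cite{Guy}, Chapter~18 in \cite{WW}, and \cite{Sicherman}). Two players alternately name positive integers. A number may be named only if it is not a nonnegative integer combination of the numbers named before, and the player who names $1$ loses. For example, after $4$ and $5$, the available numbers are $1,2,3,6,7,11$. The next player wins by naming $11$, and afterwards answering each member of the pairs $\{6,7\}$ and $\{2,3\}$ by the other member.

Hutchings proved that every prime $p\ge5$ is a winning opening \cite{WW}. His proof uses strategy stealing and does not tell the winner how to continue. No efficient method of play has been found, even for positions in which the named numbers are coprime and only finitely many moves remain. To our knowledge, it has been open whether one exists.

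We consider three forms of this question. In each, the input is a coprime set of named numbers, written in binary. $\MOVE$ asks for a winning move, or for the answer that there is none. $\LOST$ asks whether the player to move loses. $\STRAT$ asks for a winning move under the promise that there is one.

\subsection{Results of This Work}

Under standard assumptions, we answer all three forms negatively.
\begin{enumerate}
\item $\MOVE$ is $\NP$-hard under zero-error randomized Turing reductions. Thus, it has no polynomial-time algorithm unless $\NP=\ZPP$ (Theorem~\ref{thm:main}).
\item $\LOST$ is $\NP$-hard under nonuniform many-one reductions. It is not in $\PP$ unless $\NP=\coNP$, and it is in neither $\NP$ nor $\coNP$ unless $\coNP\subseteq\NP/\poly$ (Theorems~\ref{thm:decision} and~\ref{thm:cert}).
\item $\STRAT$ has no polynomial-time algorithm, even a randomized one, unless $\coNP\subseteq\NP/\poly$ (Theorem~\ref{thm:strategy}).
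\end{enumerate}

It is classical that testing whether a given number is still available is $\coNP$-complete. That fact does not imply these results, since a strategy need not classify numbers that it does not play. The difficulty for a reduction is that it must produce \emph{lost} positions. A position made of large numbers has exponentially many moves, among them $5$, $7$, and $16$. No gadget can remove these moves, and every one of them has to be refuted.

We avoid analyzing the moves. We show that a certain random position, with high probability, has no \emph{small} winning move. Hence it can be turned into a lost position by adjoining one \emph{large} number, about which we know nothing else. We design the position so that no single large number can destroy the instances of $3$-dimensional matching that it encodes.

\subsection{Related Work}

\subsubsection{Strategies for Sylver Coinage}

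The basic theory is in \cite{WW}. It includes Hutchings's theorem, pairing strategies for some small positions, and a periodicity theorem for positions with greatest common divisor $2$. Guy \cite{Guy} collected questions on the game, and Sicherman \cite{Sicherman} extended both the theory and the computations. Boyers, Burton, Rushall, Warner, and Zurick \cite{Boyers} gave strategies for some positions in which $4$ has been named. Moskowitz and Ponomarenko \cite{MP} studied heuristic play.

The only evidence of hardness that we know is an immediate consequence of Hutchings's results. If just one number has been named, and it is a product of two primes greater than $3$, then its winning replies are its prime factors. This gives no information on coprime positions or on deciding the winner.

\subsubsection{Hard Problems on Numerical Semigroups}

Deciding whether an integer is a nonnegative integer combination of given integers is $\NP$-complete (Section~15.7 in \cite{PS}). Ram\'irez Alfons\'in \cite{RA} proved that computing the greatest nonrepresentable integer is $\NP$-hard. Encodings of covering and matching problems by digits go back to Karp \cite{Karp}; see also \cite{GJ}. Matsubara \cite{Matsubara}, studying the Frobenius problem at the second level of the polynomial hierarchy, encoded $3$-dimensional matchings by generators with a common leading digit that limits the number of summands. Section~\ref{sec:lost} uses both of these devices.

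\subsubsection{Complexity of Related Games}

Duch\^ene, Heinrich, Nowakowski, and Parreau \cite{DHNP} derived hardness results for partizan subtraction games from coin problems. Garc\'ia-Marco and Knauer \cite{GK} studied Chomp on numerical semigroups, which is played on the representable numbers instead of the nonrepresentable ones. Bodwin and Grossman \cite{BG} showed that finding a winning move can be $\mathsf{PSPACE}$-hard in games in which strategy stealing guarantees one. Their reductions are free to design the poset or hypergraph on which the game is played.

\subsection{Organization}

Section~\ref{sec:prelim} fixes the notation and states the known results that we use. Section~\ref{sec:lost} establishes the lost positions needed in our reductions. Section~\ref{sec:main} proves the main theorem and the lower bounds for deciding the winner. Section~\ref{sec:strategy} treats winning strategies. Section~\ref{sec:strength} gives an upper bound and explains the limits of our results, and Section~\ref{sec:conclusion} lists open questions.

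\section{Preliminaries}\label{sec:prelim}

\subsection{Basic Concepts and Notations}

We write $[i,j]$ for the set of integers from $i$ to $j$. For a set $H$ of positive integers, $\gen{H}$ is the set of its nonnegative integer combinations. Commas inside the brackets denote unions, so that $\gen{A,D,u}=\gen{A\cup D\cup\{u\}}$.

A \emph{record} is a finite set $H$ of integers greater than $1$ whose greatest common divisor is $1$. Every record can occur in play, because naming its elements in decreasing order is legal. The \emph{position} of $H$ is $S=\gen{H}$. A \emph{move} in $S$ is an integer $x\ge2$ outside $S$, and it leads to the position $\gen{S,x}$. A player with no move must name $1$ and loses.

A position has finitely many moves, and each move decreases their number. Thus, the following definition is well founded. A move is \emph{winning} if it leads to a lost position. A position is \emph{won} if it has a winning move, and \emph{lost} otherwise. We apply these words to records too. The next lemma is immediate from the definition.

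\begin{lemma}\label{lem:basic}
Let $S$ be a lost position and let $x\ge2$ be an integer. Then, $\gen{S,x}$ is lost if and only if $x\in S$.
\end{lemma}

We use two facts about primes. For every integer $V\ge2$, there are more than $V/(3\ln(2V))$ primes strictly between $V$ and $2V$ \cite{Finsler}. Primality is decidable in polynomial time \cite{AKS}. Hence rejection sampling produces a uniformly random prime in this range in expected time polynomial in $\log V$.

\subsection{Complexity Classes}

We follow \cite{AB} for standard notions. A \emph{zero-error randomized Turing reduction} to a search problem is an oracle algorithm that always answers correctly and runs in expected polynomial time, whichever valid answers the oracle gives. A \emph{nonuniform many-one reduction} is a polynomial-time many-one reduction with polynomial-length advice that depends only on the input length.

The inclusions $\coNP\subseteq\NP/\poly$ and $\NP\subseteq\coNP/\poly$ are equivalent. They imply that the polynomial hierarchy collapses to its third level \cite{Yap}.

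The first fact below is the set lower bound protocol of Goldwasser and Sipser (\cite{GS} and Section~8.2 in \cite{AB}), with its error reduced and its random bits fixed as advice.

\begin{fact}\label{fact:GS}
Let $p$ be a polynomial. For every string $x$, let $Z_x\subseteq\{0,1\}^{p(|x|)}$, and suppose that $\{(x,z):z\in Z_x\}$ is in $\NP/\poly$. Let $K_n\in[1,2^{p(n)}]$ for every $n$. Then, some language in $\NP/\poly$ contains every $x$ with $|Z_x|\ge2K_{|x|}$ and no $x$ with $|Z_x|\le K_{|x|}$.
\end{fact}

The second fact is Drucker's theorem \cite{Drucker}, in the form of Theorem~1 in \cite{Dell}.

\begin{fact}\label{fact:Drucker}
Let $Q$ and $Q'$ be arbitrary languages. Let $\varepsilon>0$ and $e_s,e_c\ge0$ be constants with $e_s+e_c<1$. Suppose that a randomized polynomial-time algorithm maps every set $\{x_1,\dots,x_k\}\subseteq\{0,1\}^n$ to a string $y$ of length at most $k^{1-\varepsilon}\poly(n)$ such that
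\begin{enumerate}
\item if no $x_j$ is in $Q$, then $y\notin Q'$ with probability at least $1-e_s$;
\item if exactly one $x_j$ is in $Q$, then $y\in Q'$ with probability at least $1-e_c$.
\end{enumerate}
Then, $Q\in\NP/\poly\cap\coNP/\poly$.
\end{fact}

\subsection{Computational Problems}

All integers in records are written in binary.

\begin{problem}[$\MOVE$]\ \\
Input: A record $H$.\\
Output: A winning move in $\gen H$, or ``none'' if $H$ is lost.
\end{problem}

\begin{problem}[$\LOST$]\ \\
Instance: A record $H$.\\
Question: Is $H$ lost?
\end{problem}

\begin{problem}[$\STRAT$]\ \\
Input: A won record $H$.\\
Output: A winning move in $\gen H$.\\
Comment: An algorithm may output anything on a lost record.
\end{problem}

\begin{problem}[$\TDM$]\ \\
Instance: A set $M\subseteq[1,q]^3$ for some $q\ge1$, given as a string of $q^3$ bits.\\
Question: Does $M$ have a matching, that is, $q$ triples of which no two agree in any coordinate?\\
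Comment: This problem is $\NP$-complete \cite{Karp}.
\end{problem}

\section{Lost Positions That Simulate $3$-Dimensional Matching}\label{sec:lost}

In this section, we show that for every $q$ one lost position encodes all instances of $\TDM$ with that value of $q$. Subsection~\ref{subsec:ideas} explains the ideas by examples, and Subsection~\ref{subsec:formal} contains the proofs.

\subsection{Ideas of the Construction}\label{subsec:ideas}

By Lemma~\ref{lem:basic}, it suffices to find a lost position $S$ in which membership is hard to decide. Indeed, we can then test whether $t\in S$ by asking who wins $\gen{S,t}$.

\subsubsection{Simulation of Matchings}

We use one digit for every possible triple and one for every element to be covered. Each triple $\theta$ has a vector $p_\theta$ that picks it and a vector $s_\theta$ that skips it. The zero vector serves as padding. A generator is a large number $L$ plus the digits of one vector. The generators depend only on $q$, while the instance determines a target number.

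Table~\ref{tab:example} shows the case $q=2$ and $M=\{111,122,222\}$. The digits of the other five triples are zero and are omitted.

\begin{table}[htbp]
\centering
\caption{The matching $\{111,222\}$ as a representation of the target}\label{tab:example}
\begin{tabular}{lccc}
\hline
Summand & Multiple of $L$ & Triple digits & Element digits\\
\hline
$p_{111}$ & 1 & 1 0 0 & 10 10 10\\
$s_{122}$ & 1 & 0 1 0 & 00 00 00\\
$p_{222}$ & 1 & 0 0 1 & 01 01 01\\
padding, five times & 5 & 0 0 0 & 00 00 00\\
\hline
Target & 8 & 1 1 1 & 11 11 11\\
\hline
\end{tabular}
\end{table}

\subsubsection{Exclusion of Small Winning Moves}

If the position just described is won, then a winning move $r$ makes it lost. However, a small $r$ could make every target representable.

Consider the positions $\gen{4,5,11}$, $\gen{4,5,7}$, and $\gen{4,5,3}$. Their last generators are congruent modulo $4$, so each is one move away from those listed before it. Hence at most one of them is lost. This is the familiar observation that a Nim-like game has at most one lost position on each line of moves. We apply it to an additional generator $u$, which is a random prime. A fixed $r$ can win for at most $r$ values of $u$, so most values of $u$ admit no small winning move.

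\subsubsection{Protection Against a Large Winning Move}

A large $r$ may still create false representations. For example, $r$ could be a target. We therefore repeat the construction in many disjoint blocks of digits. The leading term $L$ bounds the number of summands other than $r$. Reducing modulo $r$ then leaves only polynomially many possible error patterns, and each of them meets few blocks. With enough blocks, one is unaffected.

\subsection{The Existence of the Lost Positions}\label{subsec:formal}

Fix positive integers $q$ and $C$, where $C$ is the number of blocks. Put
\[
h=q^3,\quad d=h+3q,\quad b=h+2,\quad \beta=306h^3,
\]
\[
R=b^{Cd},\quad V=R^4,\quad L=16V.
\]
Note that $R\ge3^4=81$ and that $\beta$ does not depend on $C$. Let $\Pi$ be the set of primes strictly between $V$ and $2V$.

We index the unit vectors of $\mathbb Z^d$ as $e_\theta$ for $\theta\in[1,q]^3$ and $e_{k,x}$ for $(k,x)\in[1,3]\times[1,q]$. For $\theta=(x_1,x_2,x_3)$, put
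\[
s_\theta=e_\theta,\qquad p_\theta=e_\theta+e_{1,x_1}+e_{2,x_2}+e_{3,x_3}.
\]
Let $W$ consist of these vectors and the zero vector. For $M\subseteq[1,q]^3$, put
\[
w(M)=\sum_{\theta\in M}e_\theta+\sum_{k,x}e_{k,x}.
\]

We regard a vector in $\mathbb Z^{Cd}$ as $C$ blocks of length $d$. For $w\in\mathbb Z^d$ and $c\in[1,C]$, let $w^{(c)}$ have $w$ in block $c$ and zeros elsewhere. For $\delta\in\mathbb Z^{Cd}$, let $\val(\delta)=\sum_{j=1}^{Cd}\delta_jb^{j-1}$. We define
\begin{align*}
A&=\{L+\val(w^{(c)}):w\in W,\ c\in[1,C]\},\\
t(M,c)&=hL+\val(w(M)^{(c)}).
\end{align*}
We call the numbers $t(M,c)$ \emph{targets}, and we write $\Gamma$ for the set of all targets. Then,
\begin{equation}\label{eq:ranges}
L\in A\subseteq[L,L+R-1],\qquad \Gamma\subseteq[hL,hL+R-1].
\end{equation}
The set $A$ and any given target are computable in time polynomial in $q$ and $C$.

For $i\in[0,3]$, let $A_i=A\cup\{L/2^i\}$. Thus, $A_0=A$; the other three sets are needed only in Section~\ref{sec:strategy}. Every element of $A_i\cup\Gamma$ is at least $L/8=2V$.

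No $u\in\Pi$ divides $L$, since every prime factor of $L$ is at most $b$. Hence $\gen{u,L}$ contains all integers from $uL$ on. In particular, every move in a position containing $u$ and $L$ is less than $L^2$.

\begin{lemma}\label{lem:matching}
(1) If $M$ has a matching, then $t(M,c)\in\gen A$ for every $c\in[1,C]$.

(2) If $w(M)$ is a sum of elements of $W$, with repetitions allowed, then $M$ has a matching.
\end{lemma}

\begin{proof}
(1) Take $p_\theta$ for every triple of the matching, $s_\theta$ for every other triple of $M$, and $h-|M|$ zero vectors. These $h$ vectors sum to $w(M)$. The corresponding elements of $A$ in block $c$ sum to $t(M,c)$.

(2) The coordinate of $\theta$ shows that $p_\theta$ occurs at most once, and only if $\theta\in M$. The coordinates $(k,x)$ show that the triples $\theta$ for which $p_\theta$ occurs cover every element exactly once.
\end{proof}

Let $i\in[0,3]$ and $D\subseteq\Gamma$. We call $u\in\Pi$ \emph{safe} for $(i,D)$ if $\gen{A_i,D,u,r}$ is won for every $r\in[2,R]$.

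\begin{lemma}\label{lem:safe}
Let $i\in[0,3]$ and $D\subseteq\Gamma$.

(1) A uniformly random $u\in\Pi$ is safe for $(i,D)$ with probability at least $0.99$.

(2) If $u$ is safe for $(i,D)$, then every winning move $r$ in $\gen{A_i,D,u}$ satisfies $R<r<L^2$. Moreover, $\gen{A_i,D,u,r}$ is lost for at least one integer $r$ with $R<r<L^2$.
\end{lemma}

\begin{proof}
(1) Put $E=A_i\cup D$, and fix $r\in[2,R]$. Suppose that $u<u'$ are in $\Pi$, that $u\equiv u'\pmod r$, and that both $\gen{E,u,r}$ and $S=\gen{E,u',r}$ are lost. Since $u'\in\gen{u,r}$, we have $\gen{S,u}=\gen{E,u,r}$. Lemma~\ref{lem:basic} gives $u\in S$. However, $u'$ and all elements of $E$ exceed $u$. So $r$ divides $u$, which is impossible for a prime $u>R$.

Thus, for this $r$, every residue class modulo $r$ contains at most one $u\in\Pi$ for which $\gen{E,u,r}$ is lost. The number of unsafe primes is therefore at most $\sum_{r=2}^Rr\le R^2$. On the other hand, since $R\ge81$,
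\[
|\Pi|>\frac{R^4}{3\ln(2R^4)}\ge100R^2 .
\]

(2) A winning move exceeds $R$ by safety, and every move is less than $L^2$. If $\gen{A_i,D,u}$ is won, let $r$ be a winning move. If it is lost, let $r=L$, which already belongs to it.
\end{proof}

The next lemma bounds the damage that a large number can do.

\begin{lemma}\label{lem:blocks}
Given $u\in\Pi$ and an integer $r>R$, we can compute, in time polynomial in $q$, $C$, and $\log r$, a set $B(u,r)\subseteq[1,C]$ of size at most $\beta$ with the following property. For all $M\subseteq[1,q]^3$, $c\in[1,C]\setminus B(u,r)$, and $D\subseteq\Gamma\setminus\{t(M,c)\}$, if
\[
t(M,c)\in\gen{A,\,L/8,\,D,\,u,\,r},
\]
then $M$ has a matching.
\end{lemma}

\begin{proof}
Let $\Delta=[-h,1]^{Cd}$. Adding $h$ to every coordinate turns the vectors of $\Delta$ into the base-$b$ representations of length $Cd$. Hence $\val$ maps $\Delta$ bijectively onto a set of $R$ consecutive integers. Since $r>R$, every residue class modulo $r$ contains $\val(\delta)$ for at most one $\delta\in\Delta$. We can find this $\delta$, if it exists, by a division and a base conversion.

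For $m\in[0,8h]$ and $y\in[0,16h]$, let $\delta_{m,y}$ be the vector of $\Delta$, if any, such that
\begin{equation}\label{eq:error}
\val(\delta_{m,y})\equiv yu-mL/8\pmod r .
\end{equation}
Discard the vectors with more than $h+1$ nonzero blocks. Let $B(u,r)$ be the set of indices of all nonzero blocks of the remaining vectors. Then,
\[
|B(u,r)|\le(8h+1)(16h+1)(h+1)\le306h^3=\beta .
\]

Now let $t=t(M,c)$ and $D$ be as in the statement, and consider a representation of $t$ by the listed generators. All of them exceed $R$. If some $t'\in D$ occurred, the other summands would add up to $t-t'$, which is less than $R$ by \eqref{eq:ranges}. There would then be no other summands, and $t=t'\in D$. This is excluded. So the representation has the form
\[
t=\sum_{l=1}^{j}\bigl(L+\val(w_l^{(c_l)})\bigr)+xL/8+yu+zr,
\]
where $w_l\in W$, $c_l\in[1,C]$, and $j,x,y,z\ge0$.

We have $t<hL+R\le(16h+1)V$, $L/8=2V$, and $u>V$. Therefore, $8j+x\le8h$ and $y\le16h$. Put
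\[
m=8h-8j-x\in[0,8h],\qquad \delta=w(M)^{(c)}-\sum_{l=1}^jw_l^{(c_l)} .
\]
Since $j\le h$, the vector $\delta$ lies in $\Delta$ and has at most $h+1$ nonzero blocks. The representation of $t$ says that
\[
\val(\delta)+mL/8=yu+zr .
\]
By \eqref{eq:error}, $\delta=\delta_{m,y}$, and this vector was not discarded. Since $c\notin B(u,r)$, block $c$ of $\delta$ is zero. That is, $w(M)$ is the sum of those $w_l$ with $c_l=c$. Lemma~\ref{lem:matching}(2) gives a matching.
\end{proof}

\begin{theorem}\label{thm:universal}
Let $C=\beta+1$. There are $u\in\Pi$ and $r$ with $R<r<L^2$ such that the record $H=A\cup\{u,r\}$ is lost. For every such pair, the set $[1,C]\setminus B(u,r)$ is nonempty. For every $c$ in this set and every $M\subseteq[1,q]^3$,
\[
M\text{ has a matching}\iff H\cup\{t(M,c)\}\text{ is lost}.
\]
\end{theorem}

\begin{proof}
The pair exists by Lemma~\ref{lem:safe} with $i=0$ and $D=\emptyset$. An index $c$ exists because $|B(u,r)|<C$. By Lemma~\ref{lem:matching}(1) and Lemma~\ref{lem:blocks} with $D=\emptyset$, the instance $M$ has a matching if and only if $t(M,c)\in\gen H$. Now apply Lemma~\ref{lem:basic}.
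\end{proof}

The theorem also has a structural consequence. A \emph{minimal generator} of a position is a positive element that is not the sum of two positive elements.

\begin{corollary}
There are lost positions with arbitrarily many minimal generators, all of them arbitrarily large.
\end{corollary}

\begin{proof}
All elements of the record $H$ in Theorem~\ref{thm:universal} exceed $R$. Suppose that $a\in A$ is a sum of at least two elements of $H$. By \eqref{eq:ranges}, no summand is in $A$. Thus, $a=yu+zr$ with $y\le16$. Since $r>R$, each $y$ accounts for at most one $a$. So all but at most $17$ elements of $A$ are minimal generators of $\gen H$. Both $|A|$ and $R$ tend to infinity with $q$.
\end{proof}

\section{The $\NP$-Hardness of Sylver Coinage}\label{sec:main}

In this section, we turn Theorem~\ref{thm:universal} into lower bounds. The only ingredient that we cannot produce efficiently is the number $r$. It can be supplied by an oracle, by advice, or by a nondeterministic guess.

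\subsection{A Main Theorem}

\begin{theorem}\label{thm:main}
$\MOVE$ is $\NP$-hard under zero-error randomized Turing reductions. In particular, if it has a polynomial-time algorithm, then $\NP=\ZPP$.
\end{theorem}

\begin{proof}
Given $M\subseteq[1,q]^3$, set $C=\beta+1$, compute $A$, and proceed as follows.
\begin{enumerate}
\item Choose $u\in\Pi$ uniformly at random, and query the oracle on $A\cup\{u\}$.
\item If the answer is ``none'', set $r=L$. Otherwise, let $r$ be the returned move. If $r\le R$, go back to Step~1.
\item Compute $B(u,r)$, and choose $c\in[1,C]\setminus B(u,r)$.
\item Query the oracle on $A\cup\{u,r,t(M,c)\}$. Accept if and only if the answer is ``none''.
\end{enumerate}
By Lemma~\ref{lem:safe}, each round reaches Step~3 with probability at least $0.99$. All numbers in the queries and answers are less than $L^2$, so the expected running time is polynomial in $q$. Whenever Step~3 is reached, $A\cup\{u,r\}$ is lost and $R<r<L^2$. By Theorem~\ref{thm:universal}, the answer is always correct.
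\end{proof}

\subsection{Lower Bounds for Deciding the Winner}

\begin{theorem}\label{thm:decision}
(1) $\LOST$ is $\NP$-hard under nonuniform many-one reductions. Hence $\LOST\in\PP/\poly$ implies $\NP\subseteq\PP/\poly$, and $\LOST\in\coNP/\poly$ implies $\coNP\subseteq\NP/\poly$.

(2) If $\LOST\in\NP\cap\coNP$, and in particular if $\LOST\in\PP$, then $\NP=\coNP$.
\end{theorem}

\begin{proof}
Let $C=\beta+1$.

(1) The advice for input length $q^3$ is a triple $(u,r,c)$ as in Theorem~\ref{thm:universal}. The reduction maps $M$ to $A\cup\{u,r,t(M,c)\}$.

(2) We give a nondeterministic algorithm for the complement of $\TDM$. It guesses $u\in\Pi$, an integer $r$ with $R<r<L^2$, and a certificate that $H=A\cup\{u,r\}$ is lost. It computes some $c\notin B(u,r)$ and guesses a certificate that $H\cup\{t(M,c)\}$ is won. By Theorem~\ref{thm:universal}, valid guesses exist exactly when $M$ has no matching.
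\end{proof}

Statement (1) rules out short certificates for wins, unless the polynomial hierarchy collapses. For losses we need a different argument. Adjoining a representable target does not change which numbers $r$ complete the position to a lost one. Adjoining a nonrepresentable target, in a suitable block, produces many new such numbers. If losses had certificates, we could detect this difference by approximate counting.

\begin{theorem}\label{thm:cert}
If $\LOST\in\NP/\poly$, then $\coNP\subseteq\NP/\poly$.
\end{theorem}

\begin{proof}
Fix $q$, and let $C=4\beta$. For $D\subseteq\Gamma$, define
\[
X(D)=\{(u,r):u\in\Pi,\ R<r<L^2,\ \gen{A,D,u,r}\text{ is lost}\}.
\]
Clearly $|X(D)|\le L^3$, and $X(D)$ is nonempty by Lemma~\ref{lem:safe}.

Choose $D\subseteq\Gamma$ that minimizes $2^{|D|}|X(D)|$, and put $N=|X(D)|$. This choice has three consequences.
\begin{itemize}
\item[(a)] $|D|\le3\log_2L$, by comparison with the empty set.
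\item[(b)] $|X(D\cup\{t\})|\ge N/2$ for every $t\in\Gamma$.
\item[(c)] $D\cap\gen A=\emptyset$, because deleting an element of $\gen A$ from $D$ would leave $X(D)$ unchanged.
\end{itemize}
By (a), the pair $(D,N)$ has length polynomial in $q$. We use it as advice. For an instance $M$, let
\[
X_c=X(D\cup\{t(M,c)\}),\qquad Y_M=X(D)\cup X_1\cup\dots\cup X_C .
\]
By the hypothesis of the theorem, membership in $Y_M$ can be verified in nondeterministic polynomial time with advice.

Suppose that $M$ has a matching. Then, every $t(M,c)$ is in $\gen A$. Hence none of them is in $D$, by (c), and $|Y_M|=N$.

Suppose that $M$ has no matching and that no $t(M,c)$ is in $D$. If $(u,r)\in X(D)\cap X_c$, then Lemma~\ref{lem:basic} gives $t(M,c)\in\gen{A,D,u,r}$. By Lemma~\ref{lem:blocks}, $c\in B(u,r)$. It follows that
\[
\sum_{c=1}^C|X(D)\cap X_c|\le\beta N .
\]
So $|X(D)\cap X_c|\le N/4$ for some $c$. Together with (b), this gives
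\[
|Y_M|\ge N+N/2-N/4=5N/4 .
\]

Since $(5/4)^4>2$, we can apply Fact~\ref{fact:GS} to the Cartesian powers $Y_M^4$ with threshold $N^4$. We accept $M$ if some $t(M,c)$ is in $D$, or if $M$ is in the language given by that fact. We then accept exactly the instances without a matching. Thus, the complement of $\TDM$ is in $\NP/\poly$.
\end{proof}

\section{The Complexity of Winning Strategies}\label{sec:strategy}

The reduction in Theorem~\ref{thm:main} depends on the answer ``none''. A player who only wants to win the positions that can be won never has to give this answer. Nor can we decide the winner efficiently by letting a strategy play against itself, since the game may be exponentially long. In this section, we show that $\STRAT$ is hard nevertheless.

\subsection{Main Ideas of the Reduction}

We put the targets of $k$ instances into one position that has about $\sqrt k$ blocks. A winning move $r$ then has only $\sqrt k\,\poly(q)$ bits. If all instances have matchings, then $r$ also wins when the targets are deleted. If exactly one has none, then $r$ no longer wins, unless that instance lies in a block of $B(u,r)$. So $r$, together with the instances in those few blocks, is a compression as in Fact~\ref{fact:Drucker}.

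We must ensure that the position given to the strategy is usually won. This is the purpose of the sets $A_i$.

\begin{lemma}\label{lem:won}
For every $D\subseteq\Gamma$ and $u\in\Pi$, at most one of the four positions $S_i=\gen{A_i,D,u}$, $i\in[0,3]$, is lost.
\end{lemma}

\begin{proof}
Let $i<i'$ and $x=L/2^{i'}$. Since $x$ divides $L/2^i$, we have $S_{i'}=\gen{S_i,x}$. All elements of $A_i\cup D$ exceed $x$, and $u$ does not divide $x$. Hence $x\notin S_i$. By Lemma~\ref{lem:basic}, $S_i$ and $S_{i'}$ are not both lost.
\end{proof}

\subsection{A Lower Bound for Winning Strategies}

\begin{theorem}\label{thm:strategy}
Suppose that a randomized polynomial-time algorithm outputs a winning move with probability at least $3/4$ on every won record. Then, $\coNP\subseteq\NP/\poly$.
\end{theorem}

\begin{proof}
Call the algorithm $\sigma$. By adding a clock, we may assume that it halts in polynomial time on all inputs. We apply Fact~\ref{fact:Drucker} with $Q$ the complement of $\TDM$. Strings whose length is not a positive cube can be decided outright, so let the input be $M_1,\dots,M_k\subseteq[1,q]^3$.

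Put $C=\lceil\sqrt k\rceil$. Choose $c_1,\dots,c_k\in[1,C]$ such that each value occurs at most $C$ times, and let
\[
D=\{t(M_j,c_j):j\in[1,k]\}.
\]
Choose $i\in[0,3]$ and $u\in\Pi$ independently and uniformly at random. We stop the sampling of $u$ after polynomially many trials, so that it fails with probability at most $0.01$. Conditioned on success, $u$ is still uniform. Run $\sigma$ on $A_i\cup D\cup\{u\}$, and call its output $r$.

If the sampling fails, or if $r$ is not an integer with $R<r<L^2$, output a special symbol. Otherwise, output the tuple $(q,C,i,u,r,\mathcal M)$, where $\mathcal M$ lists those $M_j$ with $c_j\in B(u,r)$. This takes polynomial time. The list has at most $\beta C$ members, so the output has length
\[
O(Cd\log b+\beta Ch)\le\sqrt k\,\poly(q).
\]

We call a string \emph{consistent} if it encodes a tuple of this form such that $\gen{A_i,u,r}$ is lost and every member of $\mathcal M$ has a matching. This depends only on the string, because $A_i$ is determined by $q$, $C$, and $i$. Let $Q'$ be the set of strings that are not consistent.

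Let $\mathcal E$ be the event that the sampling succeeds, $u$ is safe for $(i,D)$, the position $\gen{A_i,D,u}$ is won, and $\sigma$ returns a winning move. The set $D$ does not depend on $i$ or $u$. Thus, Lemmas~\ref{lem:safe} and~\ref{lem:won} give
\[
\Pr[\mathcal E]\ge(1-0.01-0.01-0.25)\cdot\tfrac34>0.54 .
\]
Assume that $\mathcal E$ occurs. Then, $R<r<L^2$, a tuple is output, and $\gen{A_i,D,u,r}$ is lost. Put $S=\gen{A_i,u,r}$.

First, suppose that every $M_j$ has a matching. Then, $D\subseteq\gen A$ by Lemma~\ref{lem:matching}(1). So $S=\gen{A_i,D,u,r}$ is lost, and the output is consistent.

Next, suppose that exactly one instance $M_j$ has no matching, and put $t=t(M_j,c_j)$. All other elements of $D$ are in $\gen A$, so $\gen{S,t}=\gen{A_i,D,u,r}$ is lost. Assume that the output is consistent. Then, $S$ is lost too, and Lemma~\ref{lem:basic} gives
\[
t\in S\subseteq\gen{A,\,L/8,\,u,\,r}.
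\]
By Lemma~\ref{lem:blocks}, applied with the empty set of targets, $c_j\in B(u,r)$. Hence $M_j$ is listed in $\mathcal M$, which contradicts consistency. So the output is in $Q'$.

The hypotheses of Fact~\ref{fact:Drucker} hold with $e_s=e_c=0.46$ and $\varepsilon=1/2$. Therefore, the $\coNP$-complete language $Q$ is in $\NP/\poly$.
\end{proof}

\section{The Strength of the Hardness Results}\label{sec:strength}

For comparison, we record the upper bound given by exhaustive search.

\begin{proposition}
$\MOVE$ and $\LOST$ can be solved in space polynomial in $\max H$. Thus, $\LOST$ is in $\mathsf{EXPSPACE}$, and its version with unary numbers is in $\mathsf{PSPACE}$.
\end{proposition}

\begin{proof}
Let $a=\max H$. Every move is at most $a^2$ \cite{Wilf}. Hence every later position is described by a table of $a^2$ bits, and every play has at most $a^2$ moves. A depth-first search of the game tree uses space polynomial in $a$.
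\end{proof}

Our lower bounds do not match this upper bound, and we do not prove completeness for any class. They also have three specific limits.

First, the reductions use exponentially large numbers, so they do not exclude a pseudopolynomial algorithm. Second, they use randomness, advice, or nondeterminism, so we need assumptions stronger than $\PP\ne\NP$. Third, the input is the set of numbers that have been named, in which a later number may have made an earlier one redundant. Our proofs use this feature of the game. They do not apply if the input is promised to consist of minimal generators only.

\section{Conclusions and Future Work}\label{sec:conclusion}

We have shown that optimal play in Sylver Coinage is $\NP$-hard under zero-error randomized reductions, already when only finitely many moves remain. Unless the polynomial hierarchy collapses, the game has no polynomial-time winning strategy, and neither its won nor its lost records can always be certified efficiently. We end with three questions.

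\begin{question}
Is $\MOVE$ $\NP$-hard under deterministic reductions?
\end{question}

\begin{question}
Do the three problems remain hard when a position is given by its minimal generators, or when the numbers are written in unary?
\end{question}

\begin{question}
Is $\LOST$ hard for $\mathsf{PSPACE}$, or even complete for $\mathsf{EXPSPACE}$?
\end{question}

For the first question, it would suffice to find one safe prime in deterministic polynomial time. The other two appear to require lost positions whose structure can be controlled more closely than by Lemma~\ref{lem:safe}.

\end{document}
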